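\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{KOR}[SATZ]{Corollary}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Ch}{\mathrm{Ch}_{\ge 0}}
\DeclareMathOperator{\Dia}{Dia}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\title{Chain complexes as presheaves on a test category}
\author{Claude}
\date{Autonomous unpublished manuscript}

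\begin{document}
\maketitle

\section*{Abstract}

Grothendieck asked in \emph{Pursuing Stacks} whether the Dold--Kan correspondence survives, up to homotopy, when the simplex category is replaced by another test category. It is shown that it does for every test category, and even for every weak test category: abelian presheaves with their homology equivalences form a model category which is Quillen equivalent to non-negatively graded chain complexes. Hubert had proven this under an additional condition, which turns out to force all products of two representable presheaves to be acyclic. The proof passes through H\"ormann's presentation of homotopy theories by diagrams of variable shape. As an application, presheaves of algebras of any variety on any test category are shown to have the homotopy theory of simplicial algebras.

\tableofcontents

\section{Introduction}

\begin{PAR}
Let $A$ be a small category. A presheaf of sets $X$ on $A$ has a homotopy type, that of its category of elements $A/X$. Grothendieck \cite{Gro83} singled out classes of categories whose presheaves model all homotopy types in this way. In increasing generality, these are the \emph{strict test categories}, the \emph{test categories} and the \emph{weak test categories} (cf.\ Definition~\ref{DEFTEST}). The simplex category $\Delta$ and Joyal's category $\Theta$ are strict test categories \cite{Mal05, CM11}. The cube category $\square$ without connections and the dendroidal category $\Omega$ are test categories \cite{Cis06, ACM19}. The subcategory $\Delta' \subset \Delta$ of injections is a weak test category \cite{Mal05}.

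The linear counterpart of the homotopy type is the homology $H_*(A; M)$ of an abelian presheaf $M$, given by the left derived functors of the colimit. It is computed by a complex $C(A, M)$ with
\[ C_n(A, M) = \bigoplus_{a_0 \to \cdots \to a_n} M(a_n). \]
Denoting by $\cW_A$ the class of {\bf homology equivalences}, we obtain a functor
\begin{equation}\label{eqmain}
\Ab^{A^{\op}}[\cW_A^{-1}] \longrightarrow D_{\ge 0}(\Z).
\end{equation}
For $A = \Delta$ it is an equivalence by the Dold--Kan theorem. The chapter on abelianization in \cite{Gro83} (cf.\ \S 92 and the following sections) raises the question whether this extends to other test categories. The best general result known to us is the following one. Call $A$ a {\bf Whitehead category} if a morphism of abelian presheaves is a homology equivalence precisely when it is a weak equivalence of the underlying presheaves of sets.
\end{PAR}

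\begin{SATZ}[Hubert \cite{Hub26}]\label{HUBERT}
If $A$ is both a test category and a Whitehead category, then (\ref{eqmain}) is an equivalence and comes from a Quillen equivalence. This applies to $A = \Theta$.
\end{SATZ}

We remove the second hypothesis, weaken the first, and allow general coefficients.

\begin{SATZ}[cf.\ Theorems~\ref{SATZDK} and \ref{SATZMODEL}]\label{INTRODK}
Let $A$ be a weak test category and $\cB$ an abelian category with coproducts. Then
\[ C(A, -) : (\cB^{A^{\op}}, \cW_A) \longrightarrow (\Ch(\cB), \text{quasi-isomorphisms}) \]
is an equivalence of categories with weak equivalences. If $\cB$ is a Grothendieck category, it is a left Quillen equivalence for model structures whose cofibrations are the monomorphisms.
\end{SATZ}

In particular, (\ref{eqmain}) is an equivalence for every weak test category, also at the level of $\infty$-categories. We then determine all small categories with such a correspondence.

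\begin{SATZ}[cf.\ Theorem~\ref{SATZCRIT}]
The following are equivalent for a small category $A$:
\begin{enumerate}
\item The functor (\ref{eqmain}) is an equivalence, and the monomorphisms and homology equivalences are the cofibrations and weak equivalences of a model structure on $\Ab^{A^{\op}}$.
\item The category $A$ has the integral homology of a point, and $H_*(A; J) = 0$ for every injective abelian presheaf $J$.
\end{enumerate}
\end{SATZ}

For instance, the modules over Thompson's group $V$ model all non-negatively graded chain complexes (cf.\ \ref{PARV}). We do not classify the categories for which (\ref{eqmain}) is an equivalence in the absence of this model structure.

\begin{PAR}
The method comes from H\"ormann's article \cite{Hor21}. There, higher stacks on a site $\cS$ are presented by diagrams in $\cS$ of \emph{all} shapes, together with a localizer, that is, a class of weak equivalences subject to a few axioms. This presentation does not refer to $\Delta$. It is compared with simplicial objects by means of a nerve whose entries are coproducts of values of the diagram.

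We take for $\cS$ the category of coefficients, and construct such a nerve for every weak test category. It sends a diagram $X : I^{\op} \to \cS$ to the presheaf
\[ a \longmapsto \coprod_{\varphi : A/a \to I} X(\varphi(\id_a)). \]
The index set is Grothendieck's presheaf $i_A^* I$. This identifies the homotopy theory of $\cS^{A^{\op}}$ with that of all diagrams (Theorem~\ref{SATZDIA}), which does not depend on $A$. Theorem~\ref{INTRODK} is thereby reduced to the case $A = \Delta$. The underlying set of an abelian group is never used, and this is why the Whitehead condition disappears.

For particular shapes, such as cubes with connections \cite{BH03}, there are equivalences of Dold--Kan type even before localization. Jardine \cite{Jar06} showed that any test category may replace $\Delta$ in the homotopy theory of simplicial presheaves of sets on a site.
\end{PAR}

\begin{PAR}
Grothendieck's question can also be read with the underlying weak equivalences in place of $\cW_A$. In Section~\ref{SECTWH} we show that the two readings agree for every strict test category. On the other hand, if they agree for a weak test category, then every product of two representable presheaves has the homology of a point. Hence Theorem~\ref{HUBERT} cannot be applied to $\square$, to $\Omega$, or even to $\Delta/[1]$.

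The nerve makes no use of additivity. In Section~\ref{SECTALG} this yields the following extension of Quillen's theory of simplicial algebras \cite[II.4]{Qui67}.
\end{PAR}

\begin{SATZ}[cf.\ Theorem~\ref{SATZALG}]
Let $A$ be a test category and $\cV$ a variety of algebras. Then $\cV^{A^{\op}}$, with the morphisms inducing equivalences of homotopy colimits, has the homotopy theory of simplicial $\cV$-algebras. If $A$ is strict, these morphisms are the underlying weak equivalences, and the model structure on presheaves of sets transfers to $\cV^{A^{\op}}$.
\end{SATZ}

\section{Test categories and integrators}

This section fixes notation and collects known facts.

\begin{DEF}
A {\bf category with weak equivalences} is a category with a class of morphisms which contains the isomorphisms and satisfies 2-out-of-3. Two functors preserving weak equivalences are {\bf homotopic} if they are connected by a finite zigzag of natural weak equivalences. A functor preserving weak equivalences is an {\bf equivalence of categories with weak equivalences} if it has an inverse up to homotopy.
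\end{DEF}

Such equivalences satisfy 2-out-of-3. They induce equivalences of homotopy categories, of the associated $\infty$-categories, and of the associated prederivators.

\begin{PAR}\label{PARE}
A small category is {\bf aspherical} if its nerve is weakly contractible, and {\bf acyclic} if its nerve has the integral homology of a point. A functor $u : I \to J$ is {\bf aspherical} if all comma categories $I/j$ are aspherical. A morphism $X \to Y$ of presheaves of sets on $A$ is a {\bf weak equivalence} if $A/X \to A/Y$ is a weak equivalence on nerves. Objects of $A$ are identified with the presheaves they represent.

For a small category $I$ let $E_I = E^A_I$ be the category of elements of the presheaf $a \mapsto \Hom(A/a, I)$. Its objects are pairs $(a, \varphi)$ with $\varphi : A/a \to I$ a functor. A morphism $(a, \varphi) \to (b, \psi)$ is a morphism $g : a \to b$ such that $\varphi$ is the restriction of $\psi$ along $A/a \to A/b$. There are functors
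\[ A \xleftarrow{\ p_I\ } E_I \xrightarrow{\ \varepsilon_I\ } I, \qquad p_I(a, \varphi) = a, \quad \varepsilon_I(a, \varphi) = \varphi(\id_a), \]
where $\varepsilon_I$ sends $g$ to the image under $\psi$ of the unique morphism $g \to \id_b$ of $A/b$. Both are natural in $I$, and $p_I$ is a discrete fibration.
\end{PAR}

\begin{DEF}\label{DEFTEST}
A small category $A$ is
\begin{enumerate}
\item a {\bf weak test category} if $E^A_I$ is aspherical whenever $I$ has a final object;
\item a {\bf test category} if $A$ and all $A/a$ are weak test categories;
\item {\bf totally aspherical} if $A$ and all $A/(a \times b)$ are aspherical;
\item a {\bf strict test category} if it is a totally aspherical test category.
\end{enumerate}
\end{DEF}

The agreement with the other usual definitions is proven in \cite[\S\S 1.3, 1.5, 1.6]{Mal05}. The next lemma is due to Grothendieck.

\begin{LEMMA}\label{LEMMAASPH}
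Let $I$ be a small category.
\begin{enumerate}
\item If $A$ is a weak test category, then $A$ and $\varepsilon_I$ are aspherical.
\item If $A$ is a test category, then $(p_I, \varepsilon_I) : E_I \to A \times I$ is aspherical.
\end{enumerate}
\end{LEMMA}
\begin{proof}
If $I$ is the final category, then $E_I = A$. Since $\id_a$ is final in $A/a$, a lift of $\varphi : A/a \to I$ to $I/i$ is the same as a morphism $\varphi(\id_a) \to i$. Therefore $E_I/i \cong E_{I/i}$. Using also $(A/a)/(b \to a) \cong A/b$, we get $E_I/(a, i) \cong E^{A/a}_{I/i}$. It remains to note that $I/i$ has a final object.
\end{proof}

\begin{PAR}\label{PARINT}
Following \cite[\S 99]{Gro83}, an {\bf integrator} on $I$ is a projective resolution $L$ of the constant functor $\Z$ in the category $\Ab^I$ of covariant functors. Let $\cB$ be an abelian category with coproducts. For $X : I^{\op} \to \cB$ and $P : I \to \Ab$ we write $X \otimes_I P \in \cB$ for the coend, so that $X \otimes_I \Z[\Hom(i, -)] = X(i)$. The {\bf standard integrator} $L^I$ sends $i$ to the unnormalized chain complex of the nerve of $I/i$. Thus
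\[ L^I_n = \bigoplus_{i_0 \to \cdots \to i_n} \Z[\Hom(i_n, -)], \qquad \text{and we put} \qquad C(I, X) := X \otimes_I L^I. \]
The homology of this complex is $H_*(I; X)$. Any two integrators are chain homotopy equivalent, so $X \otimes_I L$ is naturally chain homotopy equivalent to $C(I, X)$ for every integrator $L$. We call $X$ {\bf null} if $H_*(I; X) = 0$. If $\cB$ is a Grothendieck category, then $- \otimes_I L$ is exact and preserves colimits.
\end{PAR}

\begin{PAR}\label{PARINF}
In Sections~\ref{SECTWH} and \ref{SECTALG} we use the following facts on colimits in $\infty$-categories.
\begin{enumerate}
\item[(F1)] The colimit in spaces of a set-valued functor is the homotopy type of its category of elements \cite[3.3.4.6]{Lur09}.
\item[(F2)] If $u$ is aspherical, then restriction along $u^{\op}$ does not change colimits \cite[4.1.3.1]{Lur09}.
\item[(F3)] A category $A$ is totally aspherical if and only if $A^{\op}$ is sifted. Filtered categories and $\Delta^{\op}$ are sifted. Sifted colimits of spaces commute with finite products \cite[\S 5.5.8]{Lur09}.
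\item[(F4)] Let $\cV$ be a variety of one-sorted finitary algebras, and let $\cV_\infty \supset \cV$ be the $\infty$-category of simplicial $\cV$-algebras, with the weak equivalences of underlying simplicial sets inverted. It is cocomplete. Its forgetful functor $U$ to spaces is conservative and preserves sifted colimits. Coproducts of free algebras in $\cV$ remain coproducts in $\cV_\infty$. See \cite[II.4]{Qui67} and \cite[\S\S 5.5.8--5.5.9]{Lur09}.
\end{enumerate}
For $\cV = \Ab$, the homotopy groups of the colimit in $\Ab_\infty$ of an abelian presheaf $M$ are the groups $H_n(A; M)$.
\end{PAR}

\section{Localizers and diagrams of fixed shape}

\begin{PAR}
Let $\cS$ be a category with coproducts. The objects of the category $\Dia(\cS)$ are the pairs $(I, X)$ of a small category $I$ and a functor $X : I^{\op} \to \cS$. A morphism $(I, X) \to (J, Y)$ is a pair $(u, f)$ of a functor $u : I \to J$ and a natural transformation $f : X \to u^* Y$. Up to replacing $I$ by $I^{\op}$, this is the category of \cite[Definition 3.2]{Hor21}.

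If $p : E \to I$ is a discrete fibration, then $p^*$ has a left adjoint $p_!$, given by
\[ (p_! X)(i) = \coprod_{p(e) = i} X(e). \]
Its unit defines a morphism $(E, X) \to (I, p_! X)$.
\end{PAR}

\begin{DEF}
A class $\cW$ of morphisms of $\Dia(\cS)$ is a {\bf $\amalg$-localizer} if:
\begin{enumerate}
\item[(W1)] It contains the isomorphisms and satisfies 2-out-of-3.
\item[(W2)] It contains $(u, \id) : (I, u^* Y) \to (J, Y)$ whenever $u$ is aspherical.
\item[(W3)] It contains $(E, X) \to (I, p_! X)$ whenever $p$ is a discrete fibration.
\end{enumerate}
\end{DEF}

These axioms are modeled on \cite[Definition 3.6]{Hor21}. Axiom (W2) takes the place of the cofinality axiom (L4 left), and (W3) that of descent for coproduct covers. No limits and no topology on $\cS$ are required.

For a small category $A$ let $\iota_A : \cS^{A^{\op}} \to \Dia(\cS)$ be the functor $M \mapsto (A, M)$, and put $\cW_A := \iota_A^{-1} \cW$.

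\begin{SATZ}\label{SATZDIA}
For every weak test category $A$ and every $\amalg$-localizer $\cW$, the functor
\[ \iota_A : (\cS^{A^{\op}}, \cW_A) \longrightarrow (\Dia(\cS), \cW) \]
is an equivalence of categories with weak equivalences. An inverse up to homotopy is the {\bf nerve}
\[ N_A(I, X) := p_{I,!}\, \varepsilon_I^* X, \qquad N_A(I, X)(a) = \coprod_{\varphi : A/a \to I} X(\varphi(\id_a)). \]
\end{SATZ}
\begin{proof}
A morphism $(u, f) : (I, X) \to (J, Y)$ induces a functor $E_u : E_I \to E_J$, $(a, \varphi) \mapsto (a, u\varphi)$, with $p_J E_u = p_I$ and $\varepsilon_J E_u = u \varepsilon_I$. Hence
\[ (I, X) \mapsto (E_I, \varepsilon_I^* X), \qquad (u, f) \mapsto (E_u, \varepsilon_I^* f) \]
is an endofunctor of $\Dia(\cS)$. Likewise $N_A$ is a functor: $N_A(u, f)$ maps the summand with index $\varphi$ to the summand with index $u\varphi$ by means of $f$. We obtain natural morphisms
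\begin{equation}\label{eqzigzag}
(I, X) \longleftarrow (E_I, \varepsilon_I^* X) \longrightarrow (A, N_A(I, X)).
\end{equation}
The left one lies in $\cW$ by Lemma~\ref{LEMMAASPH} and (W2), and the right one by (W3). By (W1), $N_A$ maps $\cW$ into $\cW_A$, and $\iota_A N_A$ is homotopic to the identity.

For the other composition let $\pi_a : A/a \to A$ be the forgetful functor. Then $s(a) := (a, \pi_a)$ defines a functor $s : A \to E_A$ with $p_A s = \varepsilon_A s = \id_A$. For $M \in \cS^{A^{\op}}$ consider
\[ (A, M) \xrightarrow{(s, \id)} (E_A, \varepsilon_A^* M) \longrightarrow (A, N_A(A, M)). \]
The first morphism is a section of the left morphism of (\ref{eqzigzag}), so it lies in $\cW$. Therefore the composition lies in $\cW$. Its underlying functor is $\id_A$, so it equals $\iota_A(\eta_M)$ for a morphism
\begin{equation}\label{eqeta}
\eta_M : M \longrightarrow N_A(A, M)
\end{equation}
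in $\cW_A$. At $a$, this is the inclusion of the summand with index $\pi_a$. It is natural in $M$, so $N_A \iota_A$ is homotopic to the identity.
\end{proof}

\section{The Dold--Kan correspondence}

Let $\cB$ be an abelian category with coproducts, and let $\Gamma : \Ch(\cB) \to \cB^{\Delta^{\op}}$ be the classical equivalence inverse to normalization \cite{DP61}.

\begin{SATZ}\label{SATZDK}
Let $A$ be a weak test category. Then $C(A, -) : \cB^{A^{\op}} \to \Ch(\cB)$ is an equivalence of categories with weak equivalences, with respect to homology equivalences and quasi-isomorphisms. An inverse up to homotopy is $K \mapsto N_A(\Delta, \Gamma K)$.
\end{SATZ}

The complexes $C(I, X)$ form a functor $C : \Dia(\cB) \to \Ch(\cB)$. A morphism $(u, f)$ maps the summand indexed by a chain $\sigma$ to the summand indexed by $u\sigma$, by means of $f$. Let $\cW$ be the preimage under $C$ of the quasi-isomorphisms. Then $\cW_A$ is the class of homology equivalences.

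\begin{LEMMA}\label{LEMMAHOM}
The class $\cW$ is a $\amalg$-localizer. Moreover, (W2) holds for every $u : I \to J$ such that all $I/j$ are acyclic.
\end{LEMMA}
\begin{proof}
(W1) is inherited from quasi-isomorphisms.

(W2) Let $L^u(j)$ be the unnormalized chain complex of the nerve of $I/j$. Then
\[ L^u_n = \bigoplus_{i_0 \to \cdots \to i_n} \Z[\Hom(u(i_n), -)] \]
is projective, so $L^u$ is an integrator on $J$. The canonical map $L^u \to L^J$ respects the augmentations and is therefore a chain homotopy equivalence. Applying $Y \otimes_J -$ to it gives the map $C(I, u^* Y) \to C(J, Y)$.

(W3) For a discrete fibration $p : E \to I$, a chain in $E$ is the same as a chain $i_0 \to \cdots \to i_n$ in $I$ together with an object above $i_n$. Hence $C(E, X) \to C(I, p_! X)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SATZDK}]
The unnormalized chain complexes of the standard simplices form an integrator $L$ on $\Delta$, with $L_n = \Z[\Hom([n], -)]$. For a simplicial object $X$, the complex $X \otimes_\Delta L$ is the unnormalized complex of $X$. By \ref{PARINT} and the normalization theorem, $C \iota_\Delta$ is thus homotopic to the normalization functor. It is therefore an equivalence of categories with weak equivalences, with inverse $\Gamma$.

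By Lemma~\ref{LEMMAHOM} and Theorem~\ref{SATZDIA}, both $\iota_\Delta$ and $\iota_A$ are equivalences. Hence $C$ is an equivalence, with inverse $\iota_\Delta \Gamma$, and $C \iota_A$ is an equivalence, with inverse $N_A \iota_\Delta \Gamma$.
\end{proof}

\section{The model category of abelian presheaves}

By the {\bf injective model structure} on $\cB^{A^{\op}}$ we mean, if it exists, the one whose cofibrations are the monomorphisms and whose weak equivalences are the homology equivalences. The same term is used for $\Ch(\cB)$.

\begin{SATZ}\label{SATZMODEL}
Let $A$ be a weak test category and $\cB$ a Grothendieck category. The injective model structures on $\cB^{A^{\op}}$ and $\Ch(\cB)$ exist and are combinatorial and left proper. For every integrator $L$, the functor $- \otimes_A L$ is a left Quillen equivalence between them.
\end{SATZ}

The analogous model structure on presheaves of sets need not exist. On $\Delta'$, for example, the map $[0] \amalg [0] \to [0]$ has the right lifting property against all monomorphisms and is not a weak equivalence. We need two lemmas.

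\begin{LEMMA}\label{LEMMACONE}
If $A$ is a weak test category, then every $M \in \cB^{A^{\op}}$ embeds into a null presheaf. In particular, injective objects are null.
\end{LEMMA}
\begin{proof}
Let $I$ be obtained from $A$ by adjoining a new initial object $o$, and extend $M$ to a presheaf $X$ on $I$ by $X(o) = 0$. The inclusion $\{o\} \to I$ is aspherical, so $H_*(I; X) = 0$. By (\ref{eqzigzag}), the presheaf $N_A(I, X)$ is null. The composition of (\ref{eqeta}) with $N_A(A, M) \to N_A(I, X)$ is, at each object, the inclusion of a summand. If $M$ is injective, this embedding splits.
\end{proof}

\begin{LEMMA}\label{LEMMASMITH}
Let $A$ be any small category and $\cB$ a Grothendieck category. The injective model structure on $\cB^{A^{\op}}$ exists if and only if all injective objects are null. It is then combinatorial and left proper.
\end{LEMMA}
\begin{proof}
If the model structure exists and $J$ is injective, then $J \to 0$ is a trivial fibration, so $J$ is null.

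For the converse we use Smith's theorem \cite[Theorem 1.7 and Proposition 1.15]{Bek00}. It yields a combinatorial model structure on a locally presentable category under the following conditions:
\begin{enumerate}
\item the cofibrations are generated by a set;
\item the weak equivalences form an accessible class, closed under retracts and satisfying 2-out-of-3;
\item maps with the right lifting property against all cofibrations are weak equivalences;
\item trivial cofibrations are closed under pushouts and transfinite compositions.
\end{enumerate}
Condition 1 holds for the monomorphisms of any Grothendieck category \cite[Proposition 1.12]{Bek00}. Condition 2 holds because $\cW_A$ is the preimage of the isomorphisms under $H_*(A; -)$, which preserves filtered colimits \cite[Proposition 1.18]{Bek00}. A map as in 3 is a split epimorphism with injective kernel, so it lies in $\cW_A$ by assumption. Finally, the trivial cofibrations are the monomorphisms with null cokernel. This gives closure under pushouts. Closure under transfinite compositions follows because filtered colimits are exact and commute with $H_*(A; -)$. The structure is left proper since all objects are cofibrant.
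\end{proof}

\begin{proof}[Proof of Theorem~\ref{SATZMODEL}]
The two lemmas give the model structure on $\cB^{A^{\op}}$ and, for $A = \Delta$, the one on $\Ch(\cB)$. The functor $- \otimes_A L$ preserves colimits and thus has a right adjoint. It preserves monomorphisms and weak equivalences. By Theorem~\ref{SATZDK} it induces an equivalence of homotopy categories.
\end{proof}

\begin{PAR}
Now let $\cB = \Ab$ and let $A$ be arbitrary. For an integrator $L$, the functor $F_L := - \otimes_A L$ has the right adjoint
\[ G_L(K)(a) = \Hom_{\Ch(\Ab)}(L(a), K). \]
The use of integrators for the Dold--Kan problem goes back to \cite{Gro83} and was developed by Hubert \cite{Hub26}. The conclusion of Lemma~\ref{LEMMACONE} turns out to be the decisive condition.
\end{PAR}

\begin{SATZ}\label{SATZCRIT}
For a small category $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is acyclic and all injective abelian presheaves are null.
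\item For every integrator $L$, the unit and the counit of the adjunction $(F_L, G_L)$ consist of weak equivalences.
\item The injective model structure on $\Ab^{A^{\op}}$ exists and (\ref{eqmain}) is an equivalence.
\end{enumerate}
Every weak test category satisfies these conditions.
\end{SATZ}
\begin{proof}
$1 \Rightarrow 2$. Let $K \in \Ch(\Ab)$, and let $J$ be the unbounded Hom-complex of presheaves with
\[ J_n(a) = \prod_{m \ge 0} \Hom(L_m(a), K_{m+n}). \]
We claim that each $J_n$ is null. If $D$ is a divisible group, the presheaf $\Hom(L_m, D)$ is injective, because it represents the exact functor $M \mapsto \Hom(M \otimes_A L_m, D)$. Choose exact sequences $0 \to K_r \to D_r \to D'_r \to 0$ with $D_r$ and $D'_r$ divisible. Since the groups $L_m(a)$ are free, the sequence
\[ 0 \to J_n \to \prod_m \Hom(L_m, D_{m+n}) \to \prod_m \Hom(L_m, D'_{m+n}) \to 0 \]
is exact. Its last two terms are injective, and the claim follows.

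The presheaf of $0$-cycles of $J$ is $G_L K$. Consider the truncation
\[ J' := (\cdots \to J_2 \to J_1 \to G_L K). \]
Each augmentation $L(a) \to \Z$ is a chain homotopy equivalence. Hence the induced map $K \to J'$, in which $K$ is regarded as a complex of constant presheaves, is a quasi-isomorphism. Extend $F_L$ to non-negatively graded complexes of presheaves by taking total complexes. In
\[ F_L G_L K \longrightarrow F_L J' \longleftarrow F_L K = K \otimes (\Z \otimes_A L) \]
the left map is a quasi-isomorphism because $J'/G_L K$ consists of null presheaves. The right map is one because the functors $- \otimes_A L_m$ are exact.

Evaluation defines a chain map $F_L J' \to K$. Its composition with the right map is induced by the augmentation $\Z \otimes_A L \to \Z$. This augmentation is a chain homotopy equivalence, since $A$ is acyclic and $\Z \otimes_A L$ consists of free groups. Hence evaluation is a quasi-isomorphism. Its composition with the left map is the counit, which is therefore a quasi-isomorphism too. The assertion on the unit follows from a triangle identity.

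$2 \Rightarrow 1$. Take the standard integrator. For $K = \Z$ in degree $0$, the presheaf $G_L K$ is constant with value $\Z$. The counit then shows that $A$ is acyclic. Given a presheaf $M$, put $D := \bigoplus_b M(b)$ and let $K$ be the complex $\id : D \to D$ in degrees $1$ and $0$. Then $G_L K$ is null, and
\[ G_L K(a) = \Hom(L_0(a), D) = \prod_{g : b \to a} D. \]
The map $x \mapsto (g^* x)_g$ embeds $M$ into $G_L K$. Hence $M$ is null if it is injective.

$1, 2 \Rightarrow 3$. The model structure exists by Lemma~\ref{LEMMASMITH}. By 2, the functor $G_L$ preserves weak equivalences and is inverse to $F_L$ up to homotopy.

$3 \Rightarrow 1$. Injectives are null by Lemma~\ref{LEMMASMITH}. The functor $H_0(A; -)$ is left adjoint to the constant presheaf functor and inverts $\cW_A$. This adjunction therefore descends to $\Ab^{A^{\op}}[\cW_A^{-1}]$. On the other hand, the right adjoint of $H_0 : D_{\ge 0}(\Z) \to \Ab$ is the inclusion in degree $0$. By uniqueness of adjoints, $C(A, \Z) \cong \Z$ in $D_{\ge 0}(\Z)$.

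The last assertion follows from Lemmas~\ref{LEMMAASPH} and \ref{LEMMACONE}.
\end{proof}

\begin{KOR}\label{KORFP}
Suppose that $A$ has an integrator $L$ with all $L_n$ finitely generated. Then the conditions of Theorem~\ref{SATZCRIT} hold if and only if $A$ is acyclic and $\Ext^*_{\Ab^A}(\Z, \Z[\Hom(a, -)]) = 0$ for all $a \in A$.
\end{KOR}
\begin{proof}
The injective presheaves are the retracts of the presheaves $\Hom(P, \Q/\Z)$, where $P$ is a direct sum of functors $\Z[\Hom(a, -)]$. The natural map
\[ \Hom(P, \Q/\Z) \otimes_A L_n \longrightarrow \Hom(\Hom_{\Ab^A}(L_n, P), \Q/\Z) \]
is bijective. Indeed, this holds with $\Z[\Hom(b, -)]$ in place of $L_n$, and is inherited by finite sums and retracts. So $\Hom(P, \Q/\Z)$ is null if and only if $\Hom_{\Ab^A}(L, P)$ is exact. The latter complex commutes with direct sums in $P$.
\end{proof}

\begin{PAR}\label{PARV}
Thompson's group $V$ is of type $\mathrm{FP}_\infty$ and satisfies $H^*(V; \Z V) = 0$, by Brown \cite[\S 4]{Bro87}. It is acyclic by Szymik and Wahl \cite{SW19}. By Corollary~\ref{KORFP}, the $\Z V$-modules, with the maps inducing isomorphisms on group homology, form a model category Quillen equivalent to $\Ch(\Ab)$. A group is never a weak test category, because the categories $E_I$ are then groupoids and cannot have all homotopy types.
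\end{PAR}

\section{The Whitehead condition revisited}\label{SECTWH}

We now determine how restrictive the hypothesis of Theorem~\ref{HUBERT} is. For an abelian presheaf $M$ on $A$ there is a natural map of spaces
\[ \theta_M : \colim_{A^{\op}} UM \longrightarrow U \bigl( \colim_{A^{\op}} M \bigr), \]
where the second colimit is taken in $\Ab_\infty$. By \ref{PARINF}, the source is the homotopy type of $A/UM$, and the homotopy groups of the target are the $H_n(A; M)$.

\begin{SATZ}\label{SATZWH}
For an aspherical category $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is a Whitehead category.
\item The functor $X \mapsto U\Z[X]$ preserves weak equivalences of presheaves of sets.
\item For all $a_1, \dots, a_n \in A$, the augmentation $U\Z[a_1] \times \cdots \times U\Z[a_n] \to \Z^n$ to the constant presheaf is a weak equivalence.
\item $\theta_M$ is an equivalence for all $M$.
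\end{enumerate}
These conditions hold if all $A/(a \times b)$ are aspherical. They imply that all $A/(a \times b)$ are acyclic.
\end{SATZ}
\begin{proof}
By Lemma~\ref{LEMMAHOM} we have $H_*(A; \Z[X]) = H_*(A/X; \Z)$. So $\Z[-]$ sends weak equivalences to homology equivalences, which gives $1 \Rightarrow 2$. Since $A$ is aspherical, the map from $X = a_1 \amalg \cdots \amalg a_n$ to the constant presheaf $\{1, \dots, n\}$ is a weak equivalence. This gives $2 \Rightarrow 3$.

$3 \Rightarrow 4$. The map $\theta_M$ is an equivalence for constant $M$, because $A$ is aspherical. For $X$ as above, $\Z[X] \to \Z^n$ is a homology equivalence and, by 3, an underlying weak equivalence. Hence $\theta_{\Z[X]}$ is an equivalence. Now $\theta$ is defined on all functors $A^{\op} \to \Ab_\infty$, and its source and target preserve sifted colimits by (F4). By filtered colimits, $\theta$ is an equivalence on all direct sums of presheaves $\Z[a]$. Every $M$ has a simplicial resolution by such sums, so $\theta_M$ is an equivalence.

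The implication $4 \Rightarrow 1$ holds because $U$ is conservative. If $A$ is totally aspherical, then 4 is immediate from (F3) and (F4).

Finally assume 3. We use a resolution in the style of Eilenberg--Mac\,Lane, Breen and Deligne, for which no finiteness is needed here. Consider the abelian category of all $\Ab$-valued functors of pairs $(P, Q)$ of finitely generated free abelian groups. By the Yoneda lemma, the functors $\Z[P^m \times Q^n]$ generate it. So the functor $P \otimes Q$ has a left resolution by direct sums of these. Passing to filtered colimits over finitely generated subgroups, we obtain a functorial resolution of the same form for all torsion-free $P$ and $Q$.

Apply it, at each object of $A$, to the augmentation $(\Z[a], \Z[b]) \to (\Z, \Z)$. We get a map from a resolution of $\Z[a] \otimes \Z[b] = \Z[a \times b]$ to a resolution of the constant presheaf $\Z$. In each degree it is a direct sum of maps
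\[ \Z\bigl[ (U\Z[a])^m \times (U\Z[b])^n \bigr] \longrightarrow \Z[\Z^{m+n}], \]
which are homology equivalences by 3. Hence $\Z[a \times b] \to \Z$ is a homology equivalence. Thus $A/(a \times b)$ has the homology of $A$, which is that of a point.
\end{proof}

\begin{PAR}
Consequently none of the following is a Whitehead category:
\begin{enumerate}
\item $\square$, where the product of two intervals has the homotopy type $S^2 \vee S^1$ \cite{Mal09};
\item $\Omega$, where the product of the trivial tree and the binary corolla has three components;
\item $\Delta/[1]$, where the product of the two vertices is empty;
\item $\Delta'$, where $[0] \times [1]$ has two components.
\end{enumerate}
For these categories $U\Z[-]$ does not even preserve weak equivalences. Theorems~\ref{SATZDK} and \ref{SATZMODEL} apply to all of them.
\end{PAR}

\begin{PAR}
In the last assertion of Theorem~\ref{SATZWH}, ``acyclic'' cannot be improved to ``aspherical''. Let $T$ be an acyclic simplicial set which is not weakly contractible. Adjoin to $\Delta$ an object $t$ with $\Hom([n], t) = T_n$ and with no outgoing morphism except its identity. Call the result $A$.

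For a presheaf $Y$, the nerve of $A/Y$ arises from that of $\Delta/(Y|_\Delta)$ by attaching a cone on $\Delta/T$ for each element of $Y(t)$. If $Y = UM$, the attaching maps are homotopic to constant maps, because $T$ is acyclic and $M|_\Delta$ is a simplicial abelian group. The suspension of $T$ is contractible, so $A/UM$ has the homotopy type of $M|_\Delta$. The case $M = 0$ shows that $A$ is aspherical. By Lemma~\ref{LEMMAHOM} we also have $H_*(A; M) = H_*(\Delta; M|_\Delta)$. Hence $A$ is a Whitehead category. However, $A/(t \times [0]) \cong \Delta/T$ is not aspherical.
\end{PAR}

\section{Application: Presheaves of algebras}\label{SECTALG}

Let $\cV$ be a variety of one-sorted finitary algebras, with free functor $F$ and forgetful functor $U$. Let $\cW$ be the class of morphisms $(I, X) \to (J, Y)$ of $\Dia(\cV)$ for which $\colim_{I^{\op}} X \to \colim_{J^{\op}} Y$ is an equivalence, the colimits being taken in $\cV_\infty$.

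If $A$ is totally aspherical, then (F1), (F3) and (F4) show that $\cW_A$ consists of the underlying weak equivalences. In particular, $\cW_\Delta$ is the usual class of weak equivalences of simplicial algebras. Recall also that presheaves of sets on a test category form a cofibrantly generated model category, with the monomorphisms as cofibrations and the weak equivalences of \ref{PARE} \cite[Corollaire 4.2.18]{Cis06}.

\begin{SATZ}\label{SATZALG}
\begin{enumerate}
\item For every test category $A$ there is an equivalence of categories with weak equivalences
\[ (\cV^{A^{\op}}, \cW_A) \simeq (\cV^{\Delta^{\op}}, \cW_\Delta). \]
\item If $\cV \to \cV_\infty$ preserves coproducts, the same holds for every weak test category.
\item If $A$ is a strict test category, then $\cV^{A^{\op}}$ has a combinatorial model structure whose weak equivalences and fibrations are those of the underlying presheaves of sets.
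\end{enumerate}
\end{SATZ}

For example, cubical and dendroidal commutative rings present simplicial commutative rings. Part 2 applies to groups, because the classifying space of a free product is the wedge of the classifying spaces. By Kan's theorem \cite{Kan58}, presheaves of groups on any weak test category thus model pointed connected homotopy types.

Let $\cV_0 \subset \cV$ be the full subcategory of free algebras. It is closed under coproducts.

\begin{LEMMA}\label{LEMMAALGLOC}
The class $\cW$ satisfies (W1) and (W2). Its restriction to $\Dia(\cV_0)$ is a $\amalg$-localizer. If $\cV \to \cV_\infty$ preserves coproducts, then $\cW$ itself is one.
\end{LEMMA}
\begin{proof}
(W1) holds by definition, and (W2) is (F2). If $p$ is a discrete fibration, then left Kan extension along the opfibration $p^{\op}$ in $\cV_\infty$ is computed by coproducts over the fibers. It therefore agrees with $p_!$ whenever the coproducts involved are preserved by $\cV \to \cV_\infty$. By (F4) this is the case for free algebras. Left Kan extension does not change colimits, whence (W3).
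\end{proof}

\begin{LEMMA}\label{LEMMAFREE}
If $A$ is a test category, the inclusion $\cV_0^{A^{\op}} \to \cV^{A^{\op}}$ is an equivalence of categories with weak equivalences.
\end{LEMMA}
\begin{proof}
For $M \in \cV^{A^{\op}}$ let $BM$ be the presheaf on $A \times \Delta$ given by the comonad resolution, $BM(a, [n]) = (FU)^{n+1} M(a)$. Each augmentation $BM(a, -) \to M(a)$ is a weak equivalence of simplicial algebras. Taking the colimit over $\Delta^{\op}$ first, we see that $(A \times \Delta, BM) \to (A, M)$ lies in $\cW$.

Put $p := p_\Delta$ and $q := (p_\Delta, \varepsilon_\Delta) : E_\Delta \to A \times \Delta$. The presheaf $QM := p_! q^* BM$ takes values in $\cV_0$. The augmentation $q^* BM \to p^* M$ is adjoint to a natural map $QM \to M$, and the square
\[ \begin{array}{ccc}
(E_\Delta, q^* BM) & \longrightarrow & (A \times \Delta, BM) \\
\downarrow & & \downarrow \\
(A, QM) & \longrightarrow & (A, M)
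\end{array} \]
commutes. The top morphism lies in $\cW$ by Lemma~\ref{LEMMAASPH}, 2 and (W2), and the left one by Lemma~\ref{LEMMAALGLOC}. Hence $QM \to M$ lies in $\cW_A$. So $Q$ preserves weak equivalences and is inverse to the inclusion up to homotopy.
\end{proof}

\begin{LEMMA}\label{LEMMAPUSH}
Let $A$ be a strict test category and $X \to Y$ a trivial cofibration of presheaves of sets. Then every pushout $M \to M'$ of $FX \to FY$ in $\cV^{A^{\op}}$ is an underlying weak equivalence.
\end{LEMMA}
\begin{proof}
Put $Y' := UM \amalg_X Y$. Then $UM \to Y'$ is a trivial cofibration, and $M' = M \amalg_{FUM} FY'$.

Let $\cP$ be the category of pairs $z = (R, UR \to S)$ of an algebra and a map of sets. Define a set-valued functor on $\cP$ by
\[ \Phi(z) := U(R \amalg_{FUR} FS). \]
It preserves filtered colimits. The map $UM \to UM'$ is obtained by applying $\Phi$ to the morphism of $\cP$-valued presheaves
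\[ z_0 := (M, \id_{UM}) \longrightarrow z_1 := (M, UM \to Y'). \]

Let $\cP_0$ be a skeleton of the full subcategory of pairs $c = (R, UR \to UR \amalg \{1, \dots, n\})$ with $R$ finitely presented and $n \ge 0$. For such a pair,
\begin{equation}\label{eqhom}
\Hom\bigl(c, (R', UR' \to S')\bigr) = \Hom(R, R') \times (S')^n.
\end{equation}
In particular, $c$ is finitely presentable. A pair $z$ whose structure map is injective is a filtered colimit of objects of $\cP_0$. Hence $\cP_0/z$ is filtered, and $\Phi(z)$ is the colimit of $\Phi$ over it. Being filtered, this is also a colimit in spaces.

Let $K$ be the category of pairs $(c, x)$ with $c \in \cP_0$ and $x \in \Phi(c)$. The category of triples $(c, x, c \to z)$ is the category of elements of $\Phi$ on $\cP_0/z$. It is also that of the presheaf $(c, x) \mapsto \Hom(c, z)$ on $K$. By (F1), the natural map of spaces
\[ \colim_{(c, x) \in K^{\op}} \Hom(c, z) \longrightarrow \Phi(z) \]
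is therefore an equivalence. Apply this to all $z_i(a)$, for $i = 0, 1$, and interchange colimits:
\[ \colim_{A^{\op}} \Phi(z_i) \simeq \colim_{(c, x) \in K^{\op}} \ \colim_{A^{\op}} \Hom(c, z_i). \]
It thus suffices to show that each $\Hom(c, z_0) \to \Hom(c, z_1)$ is a weak equivalence of presheaves on $A$. By (\ref{eqhom}), this map is
\[ \Hom(R, M) \times (UM)^n \longrightarrow \Hom(R, M) \times (Y')^n. \]
It is a finite product of weak equivalences, and hence a weak equivalence by (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SATZALG}]
1. Lemma~\ref{LEMMAFREE} and Theorem~\ref{SATZDIA}, the latter applied to $\cS = \cV_0$ by Lemma~\ref{LEMMAALGLOC}, give equivalences
\[ \cV^{A^{\op}} \longleftarrow \cV_0^{A^{\op}} \longrightarrow \Dia(\cV_0) \longleftarrow \cV_0^{\Delta^{\op}} \longrightarrow \cV^{\Delta^{\op}}. \]

2. Apply Theorem~\ref{SATZDIA} with $\cS = \cV$ to $A$ and to $\Delta$.

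3. The category $\cV^{A^{\op}}$ is locally presentable. By Kan's transfer theorem \cite[Theorem 11.3.2]{Hir03}, it suffices that $U$ sends transfinite compositions of pushouts of maps $FX \to FY$, with $X \to Y$ a generating trivial cofibration, to weak equivalences. For a single pushout this is Lemma~\ref{LEMMAPUSH}. The general case follows because $U$ preserves filtered colimits and weak equivalences of presheaves are stable under them.
\end{proof}

\end{document}
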